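\documentclass[preprint]{elsarticle}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\scrC}{\mathcal{C}}
\newcommand{\scrE}{\mathcal{E}}
\newcommand{\scrF}{\mathcal{F}}
\newcommand{\scrI}{\mathcal{I}}
\newcommand{\scrO}{\mathcal{O}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\rd}{\mathrm{d}}
\DeclareMathOperator\h{\mathsf{H}}
\DeclareMathOperator\q{\mathsf{Q}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\begin{frontmatter}

\title{A Bound of Order $q^{5/2}$ for Partial Spreads of $\h(3,q^2)$ and
Skew Lines on Surfaces in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

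\begin{abstract}
We prove that, for every prime power $q$, a partial spread of the Hermitian
polar space $\h(3,q^2)$ has fewer than $q^{5/2}+q^2$ lines. The earlier bounds
were $(q^3+q+2)/2$ and a $p$-rank bound, whose exponent is at least
$\log_2 6=2.58\ldots$ and tends to $3$ as the characteristic $p$ grows.
As a consequence, a partial ovoid of the elliptic quadric $\q^-(2n+1,q)$,
$n\geq 2$, has fewer than $q^{n+1/2}+q^n$ points.

These results come from a substitute in positive characteristic for Miyaoka's
bound on skew lines: a smooth surface of degree $d\geq 5$ in $\bbP^3$, in a
characteristic not dividing $d-2$, has fewer than $(d-1)^{5/2}+(d-1)^2$
pairwise disjoint lines.
\end{abstract}

\end{frontmatter}

\section{Introduction}

How many pairwise disjoint generators can a finite polar space contain? The
question goes back at least to Thas \cite{Thas1981}, and it is most interesting
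for the spaces that have no spread. For the Hermitian surface not even the order
of magnitude of the answer is known. The best constructions have about $q^2$
lines, while the upper bounds that hold in all characteristics have order $q^3$.
In this paper we lower the exponent $3$ to $5/2$.

The \emph{Hermitian polar space} $\h(2n-1,q^2)$ consists of the subspaces of
$\bbF_{q^2}^{2n}$ on which a given non-degenerate Hermitian form vanishes. Its
\emph{generators} are those of dimension $n$, and a \emph{partial spread} is a
set of generators any two of which intersect trivially. For odd $n$ the maximum
size of a partial spread is $q^n+1$ \cite{Vanhove2009}. The first open case is
$n=2$, where the generators are the lines of the surface
\begin{align}\label{eq:hermitian}
  x_0^{q+1}+x_1^{q+1}+x_2^{q+1}+x_3^{q+1}=0 .
\end{align}

\begin{theorem}\label{thm_hermitian}
  Let $q$ be a prime power and let $Y$ be a partial spread of $\h(3,q^2)$. Then
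  $|Y|<q^{5/2}+q^2$.
\end{theorem}

De Beule, Klein, Metsch and Storme \cite{DeBeule2008} showed that
$|Y|\leq (q^3+q+2)/2$. For $q=p^t$, $p$ prime, Ihringer, Sin and Xiang
\cite{Ihringer2018} computed the $p$-rank of the oppositeness matrix and
obtained $|Y|\leq\left(\frac{2p^3+p}{3}\right)^t+1$. For fixed $p$ this bound
has order $q^{\gamma}$, where $\gamma=\log_2 6=2.58\ldots$ for $p=2$ and
$\gamma$ increases to $3$ with $p$. Theorem~\ref{thm_hermitian} thus has a
smaller exponent in every characteristic. It is better than both earlier bounds
for all $q\geq 9$, and the inequality behind it is also better for $q=7,8$; see
Remark~\ref{rem:small}. In the other direction, there are partial spreads of
size $(3q^2-q)/2+1$ for all $q$, and slightly larger ones for odd $q$
\cite{Aguglia2003,Brosowsky2022,Coolsaet2014}.

A \emph{partial ovoid} of a polar space is a set of pairwise non-collinear
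points. The generalized quadrangle $\h(3,q^2)$ is dual to the elliptic quadric
$\q^-(5,q)$, and the saving of a factor $q^{1/2}$ passes to elliptic quadrics of
all ranks.

\begin{cor}\label{cor_elliptic}
  For $n\geq 2$, a partial ovoid of $\q^-(2n+1,q)$ has fewer than
  $q^{n+1/2}+q^n$ points.
\end{cor}

The combinatorial bound of \cite{DeBeule2008b} has order $q^{n+1}$. The
$p$-rank bounds of Blokhuis and Moorhouse \cite{Blokhuis1995} remain better when
$n$ is large compared with $p$.

Our proof of Theorem~\ref{thm_hermitian} uses only the degree and the smoothness
of the surface \eqref{eq:hermitian}, and it gives the following more general
result.

\begin{theorem}\label{thm_surface}
  Let $S\subset\bbP^3$ be a smooth surface of degree $d\geq 5$ over an
  algebraically closed field of characteristic $p>0$, and suppose that $p$ does
  not divide $d-2$. Then any set of pairwise disjoint lines on $S$ has fewer
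  than $(d-1)^{5/2}+(d-1)^2$ elements.
\end{theorem}

Over the complex numbers Miyaoka \cite{Miyaoka1984} proved the bound $2d(d-2)$,
using a logarithmic form of the Bogomolov--Miyaoka--Yau inequality. His bound is
false in positive characteristic: $\h(3,7^2)$ has a partial spread of size
$98>96$ (see \cite[\S4]{Messia2026}). The bound that does survive, namely that
there are fewer disjoint lines than the Picard number, only has order $d^3$.

We shall bound the number of lines by counting the zeros of a vector field. Let
$H$ be the class of a plane section of $S$. By a \emph{vector field of class
$G$}, where $G$ is a divisor, we mean a section of $T_S\otimes\scrO_S(G)$ that
has only finitely many zeros. The count rests on an elementary estimate.

\begin{lemma}\label{lem:zeros}
  Let $v$ be a vector field of class $G$ on a smooth surface $S\subset\bbP^3$,
  let $\Sigma$ be its set of zeros, and put $P=G+2H$. Then $P\cdot C\geq 0$ for
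  every curve $C$ on $S$, and $|\Sigma|\leq P^2$.
\end{lemma}
\begin{proof}
  The forms $x_i\,\rd x_j-x_j\,\rd x_i$ generate $\Omega_{\bbP^3}(2)$, so they
  generate its quotient $\Omega_S(2H)$. Contracting them with $v$ gives sections
  of $\scrO_S(P)$ whose set of common zeros is exactly $\Sigma$. Since $\Sigma$
  is finite and the field is infinite, for any finite set of irreducible curves
  some linear combination of these sections vanishes identically on none of
  them. This proves the first claim. It also gives two members $C_1,C_2$ of the
  linear system with no common component, and then
  $P^2=C_1\cdot C_2\geq|C_1\cap C_2|\geq|\Sigma|$.
\end{proof}

To make use of Lemma~\ref{lem:zeros} we need a vector field that has many zeros
although $P^2$ is small. Suppose that $S$ contains $N$ disjoint lines, with $N$
much larger than $d^2$. As in Miyaoka's work, we consider the differential forms
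with logarithmic poles along the lines. They form a vector bundle that violates
Bogomolov's inequality \cite{Bogomolov1979}. The characteristic $p$ version of
that inequality, due to Shepherd-Barron \cite{ShepherdBarron1991} and Langer
\cite{Langer2004}, then produces a vector field, and the Hodge index theorem
shows that it has $P^2=O(d^5/N)$. In characteristic zero such a vector field
would already be a contradiction. In characteristic $p$ we argue differently.
The Camacho--Sad index formula \cite{Camacho1982}, read modulo $p$, forces a
zero on every line to which the field is tangent, and the other lines make $P^2$
smaller still. The outcome is $N=O(d^5/N)$.

\section{Two Vector Bundles}

We refer to \cite[Ch.~V]{Hartshorne1977} for intersection theory on surfaces.
From now on $S$ is a surface as in Theorem~\ref{thm_surface}, and
$L_1,\ldots,L_N$ are pairwise disjoint lines on $S$. Put $D=L_1+\cdots+L_N$.

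The canonical class of $S$ is $K=(d-4)H$. We have $H^2=d$ and $H\cdot L_i=1$,
and the adjunction formula gives $L_i^2=2-d$. We shall measure degrees with the
divisor
\begin{align*}
  M=(d-2)H+D=K+D+2H .
\end{align*}
It satisfies
\begin{align}\label{eq:M}
  M\cdot L_i=0,\qquad M\cdot H=N+d(d-2),\qquad M^2=(d-2)\,M\cdot H .
\end{align}
Every irreducible curve other than the $L_i$ has positive intersection with $M$.
Hence $M\cdot R\geq 0$ for all effective divisors $R$.

By the Hodge index theorem, the intersection form on the real vector space of
numerical classes is non-degenerate with exactly one positive eigenvalue. Let
\begin{align*}
  \scrC=\{\xi : \xi^2>0,\ \xi\cdot H>0\}
\end{align*}
be the positive cone. It contains $H$ and $M$. If $\xi^2>0$, then
$\xi\in\scrC$ if and only if $\xi\cdot M>0$, and
\begin{align}\label{eq:cone}
  \xi\cdot M\geq\sqrt{\xi^2\,M^2}\qquad\text{for all }\xi\in\scrC .
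\end{align}

Our first bundle is the cotangent bundle $\Omega_S$, with $c_1(\Omega_S)=K$ and
$c_2(\Omega_S)=d(d^2-4d+6)$. The second is the logarithmic cotangent bundle
$\scrE=\Omega_S(\log D)$. It agrees with $\Omega_S$ away from $D$. At a point of
$D$ with local coordinates $x,y$ such that $D$ is given by $y=0$, it has the
basis $\rd x$, $\rd y/y$. As the lines are disjoint, $D$ is smooth, and taking
residues gives an exact sequence
\begin{align*}
  0\longrightarrow\Omega_S\longrightarrow\scrE\longrightarrow\scrO_D
  \longrightarrow 0 .
\end{align*}
Therefore
\begin{align*}
  c_1(\scrE)&=K+D=M-2H,\\
  c_1(\scrE)^2&=d(d-4)^2+(d-6)N,\\
  c_2(\scrE)&=c_2(\Omega_S)+(K+D)\cdot D=d(d^2-4d+6)-2N .
\end{align*}
For a vector bundle $\scrF$ of rank two write
$\Delta(\scrF)=c_1(\scrF)^2-4c_2(\scrF)$. We abbreviate $\Delta(\scrE)$ to
$\Delta$, so that
\begin{align}\label{eq:Delta}
  \Delta=(d+2)N-d(3d^2-8d+8).
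\end{align}

A subsheaf of rank one of $\scrF$ is \emph{saturated} if the quotient is
torsion-free. Such a subsheaf is invertible and fits into an exact sequence
\begin{align}\label{eq:sequence}
  0\longrightarrow\scrO_S(A)\longrightarrow\scrF\longrightarrow
  \scrI_Z\otimes\scrO_S(B)\longrightarrow 0,
\end{align}
where $Z$ is a finite subscheme. Here $c_1(\scrF)=A+B$ and
$c_2(\scrF)=A\cdot B+\operatorname{length}(Z)$, so
\begin{align}\label{eq:gap}
  (A-B)^2\geq\Delta(\scrF).
\end{align}
Every nonzero map $\scrO_S(A_0)\to\scrF$ factors through a saturated subsheaf
$\scrO_S(A)$ for which $A-A_0$ is effective or zero.

\begin{definition}
  A vector bundle $\scrF$ of rank two on $S$ is \emph{semistable} if
  $(A-B)\cdot H\leq 0$ for every sequence \eqref{eq:sequence}.
\end{definition}

Let $F\colon S\to S$ be the absolute Frobenius morphism. Pulling back by $F$
multiplies $c_1$ by $p$, and it multiplies $c_2$ and $\Delta$ by $p^2$. We need
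two results about this operation. The first is Bogomolov's inequality in
characteristic $p$; for rank two see also \cite{ShepherdBarron1991}.

\begin{theorem}[{Langer \cite[Theorem 3.2]{Langer2004}}]\label{thm:langer}
  Let $\scrF$ be a vector bundle of rank two on $S$. If $(F^j)^*\scrF$ is
  semistable for all $j\geq 0$, then $\Delta(\scrF)\leq 0$.
\end{theorem}

\begin{theorem}[{Cartier, see \cite[Theorem 5.1]{Katz1970}}]\label{thm:cartier}
  For every vector bundle $\scrF$ on $S$ there is a canonical connection
  $\nabla\colon F^*\scrF\to F^*\scrF\otimes\Omega_S$. Every coherent subsheaf of
  $F^*\scrF$ that is preserved by $\nabla$ is the pull-back by $F$ of a coherent
  subsheaf of $\scrF$.
\end{theorem}

\section{Degrees of Vector Fields}

For a vector field of class $G$ we continue to write $P=G+2H$. We bound
$P\cdot M$ from below for all vector fields, and from above for a particular
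one.

The following lemma combines the tangency formula with the Camacho--Sad formula;
see \cite[Ch.~2, 3]{Brunella2015} for the complex versions. We give a proof that
is valid in characteristic $p$.

\begin{lemma}\label{lem:line}
  Let $v$ be a vector field of class $G$ and let $L$ be a line on $S$. If
  $P\cdot L<d$, then $v$ has a zero on $L$.
\end{lemma}
\begin{proof}
  Projecting $v|_L$ to the normal bundle of $L$ gives a section of
  $\scrO_S(G+L)|_L$. This line bundle has degree $P\cdot L-d<0$, so the section
  vanishes and $v$ is tangent to $L$.

  Suppose that $v$ has no zero on $L$. Cover $L$ by open subsets $U_i$ of $S$ on
  which $\scrO_S(G)$ is trivial and the ideal of $L$ is generated by a function
  $y_i$. On $U_i$ the field $v$ is given by a derivation $v_i$. On
  $U_i\cap U_j$ we have $v_i=g_{ij}v_j$ and $y_i=u_{ij}y_j$ with units $g_{ij}$
  and $u_{ij}$. Tangency means that $v_i(y_i)=a_iy_i$ for a regular function
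  $a_i$, and the Leibniz rule gives
  \begin{align*}
    a_i=g_{ij}a_j+v_i(u_{ij})/u_{ij}.
  \end{align*}
  The derivation induced by $v_i$ on $L\cap U_i$ vanishes nowhere. So there is a
  unique regular $1$-form $\alpha_i$ on $L\cap U_i$ with
  $\alpha_i(v_i)=a_i|_L$. The last equation says that
  $\alpha_i-\alpha_j=\rd u_{ij}/u_{ij}$ on $L\cap U_i\cap U_j$.

  Now take a nonzero rational section of $\scrO_S(L)|_L$. It is given by rational
  functions $f_i$ on $L$ with $f_i=u_{ij}f_j$. Hence the forms
  $\rd f_i/f_i-\alpha_i$ glue to a rational $1$-form on $L$. Its residue at each
  point is the order of the section at that point, taken modulo $p$. The
  residues sum to zero and the orders sum to $L^2=2-d$. Thus $p$ divides $d-2$,
  contrary to our assumption.
\end{proof}

\begin{prop}\label{prop:lower}
  Every vector field on $S$ satisfies $P\cdot M\geq\sqrt{N\,M^2}$.
\end{prop}
\begin{proof}
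  Let $N_1$ be the number of indices $i$ with $P\cdot L_i\geq d$. By
  Lemma~\ref{lem:line}, each of the other $N-N_1$ lines contains a zero of the
  field. These zeros are distinct because the lines are disjoint. So
  Lemma~\ref{lem:zeros} gives
  \begin{align*}
    N-N_1\leq P^2 .
  \end{align*}
  The classes $M,L_1,\ldots,L_N$ are pairwise orthogonal, with $M^2>0$ and
  $L_i^2=-(d-2)$. By the Hodge index theorem, the component of $P$ orthogonal to
  all of them has non-positive square. Hence
  \begin{align*}
    P^2\leq\frac{(P\cdot M)^2}{M^2}-\sum_{i=1}^N\frac{(P\cdot L_i)^2}{d-2}
    \leq\frac{(P\cdot M)^2}{M^2}-N_1 .
  \end{align*}
  It follows that $N\,M^2\leq(P\cdot M)^2$. Finally, $P\cdot M\geq 0$ by
  Lemma~\ref{lem:zeros}, since $M$ is effective.
\end{proof}

Theorem~\ref{thm:langer} only shows that some Frobenius pull-back of $\scrE$
fails to be semistable. The next lemma removes the pull-back. Its proof is the
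descent argument used in \cite{ShepherdBarron1991,Langer2004}, combined with the
inclusion $\Omega_S\subset\scrE$.

\begin{lemma}\label{lem:unstable}
  If $16\Delta\geq M^2$, then $\scrE$ is not semistable.
\end{lemma}
\begin{proof}
  Suppose that $\scrE$ is semistable. As $\Delta>0$, by
  Theorem~\ref{thm:langer} there is a smallest $j\geq 1$ such that
  $\scrF=(F^j)^*\scrE$ is not semistable. Choose a sequence \eqref{eq:sequence}
  for $\scrF$ in which $\xi=A-B$ satisfies $\xi\cdot H>0$. By \eqref{eq:gap} we
  have $\xi^2\geq p^{2j}\Delta\geq 4\Delta$. So $\xi\in\scrC$, and
  \eqref{eq:cone} gives
  \begin{align*}
    \xi\cdot M\geq 2\sqrt{\Delta\,M^2}\geq M^2/2 .
  \end{align*}

  The subsheaf $\scrO_S(A)$ is not preserved by the connection of
  Theorem~\ref{thm:cartier}. Otherwise it would be the pull-back of a subsheaf
  of $(F^{j-1})^*\scrE$, whose saturation would contradict the minimality of
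  $j$. Therefore the composite
  \begin{align*}
    \scrO_S(A)\longrightarrow\scrF\stackrel{\nabla}{\longrightarrow}
    \scrF\otimes\Omega_S\longrightarrow\scrO_S(B)\otimes\Omega_S
  \end{align*}
  is nonzero. It is $\scrO_S$-linear by the Leibniz rule, so it gives a nonzero
  map $\scrO_S(\xi)\to\Omega_S\subset\scrE$.

  Let $\scrO_S(A')\subset\scrE$ be the saturation of the image, and put
  $\xi'=2A'-c_1(\scrE)$. Since $A'-\xi$ is effective or zero,
  \begin{align*}
    \xi'\cdot M\geq 2\,\xi\cdot M-(M-2H)\cdot M\geq 2H\cdot M>0 .
  \end{align*}
  Moreover $(\xi')^2\geq\Delta>0$ by \eqref{eq:gap}. Hence $\xi'\in\scrC$, so
  $\xi'\cdot H>0$. This contradicts the semistability of $\scrE$.
\end{proof}

\begin{prop}\label{prop:upper}
  If $16\Delta\geq M^2$, then there is a vector field on $S$ with
  \begin{align*}
    2P\cdot M\leq \frac{d}{d-2}\,M^2-\sqrt{\Delta\,M^2}.
  \end{align*}
\end{prop}
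\begin{proof}
  By Lemma~\ref{lem:unstable} there is a sequence \eqref{eq:sequence} for
  $\scrE$ in which $\xi=A-B$ satisfies $\xi\cdot H>0$. By \eqref{eq:gap} and
  \eqref{eq:cone} we have $\xi\cdot M\geq\sqrt{\Delta\,M^2}$.

  The composite $\Omega_S\to\scrE\to\scrO_S(B)$ is nonzero, because the first
  map is an isomorphism away from $D$. So it is a nonzero section of
  $T_S\otimes\scrO_S(B)$. Let $R$ be the largest effective divisor, possibly
  zero, along which this section vanishes. Dividing by local equations of $R$,
  we obtain a vector field of class $G=B-R$. As $R\cdot M\geq 0$ and
  $2B=c_1(\scrE)-\xi=M-2H-\xi$, we get
  \begin{align*}
    2P\cdot M\leq(2B+4H)\cdot M=M^2+2H\cdot M-\xi\cdot M .
  \end{align*}
  By \eqref{eq:M}, $M^2+2H\cdot M=\frac{d}{d-2}M^2$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_surface}}

Comparing the two propositions gives an inequality that involves only $N$ and
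$d$.

\begin{lemma}\label{lem:main}
  Let $\Delta$ be given by \eqref{eq:Delta}. If
  $16\Delta\geq(d-2)\left(N+d(d-2)\right)$, then
  \begin{align}\label{eq:main}
    \sqrt{N\Delta}+\frac{d-3}{d-2}\,N\leq d(d^2-2d+2).
  \end{align}
\end{lemma}
\begin{proof}
  By \eqref{eq:M} the hypothesis says that $16\Delta\geq M^2$. Apply
  Proposition~\ref{prop:lower} to the vector field of
  Proposition~\ref{prop:upper} and divide by $\sqrt{M^2}$. This yields
  \begin{align*}
    2\sqrt{N}+\sqrt{\Delta}\leq\frac{d}{d-2}\sqrt{M^2}.
  \end{align*}
  Squaring and using \eqref{eq:M}, we obtain
  \begin{align*}
    4N+4\sqrt{N\Delta}+\Delta\leq d^3+\frac{d^2}{d-2}\,N
    =d^3+(d+2)N+\frac{4N}{d-2}.
  \end{align*}
  When we substitute \eqref{eq:Delta} for the summand $\Delta$, the terms
  $(d+2)N$ cancel. Dividing by $4$ gives \eqref{eq:main}.
\end{proof}

Since $\Delta$ is about $dN$ once $N$ is much larger than $d^2$, the inequality
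\eqref{eq:main} shows that $N\leq(1+o(1))d^{5/2}$. For the explicit bound, put
$x=\sqrt{d-1}\geq 2$ and suppose that $N\geq x^5+x^4$. We have
\begin{align*}
  d(3d^2-8d+8)=3x^6+x^4+x^2+3<(3x-1)(x^5+x^4)\leq(3x-1)N,
\end{align*}
because $2x^4(x-1)>x^2+3$. As $d+2=x^2+3$, it follows that
\begin{align}\label{eq:Delta_large}
  \Delta>(x^2-3x+4)N .
\end{align}
The polynomial $14x^2-48x+64$ has no real root, so
\begin{align*}
  16\Delta>2x^2N>(x^2-1)(N+x^4-1)=(d-2)\left(N+d(d-2)\right).
\end{align*}
Thus Lemma~\ref{lem:main} applies. The right-hand side of \eqref{eq:main} is
$x^6+x^4+x^2+1$. Dividing \eqref{eq:main} by $N$ gives
\begin{align*}
  \sqrt{\Delta/N}
  &\leq\frac{x^6+x^4+x^2+1}{x^5+x^4}-1+\frac{1}{x^2-1}\\
  &=x-2+\frac{2+x^{-2}+x^{-4}+(x-1)^{-1}}{x+1}
  <x-2+\tau,
\end{align*}
where $\tau=\frac{10}{3(x+1)}\leq\frac{10}{9}$. Now
\begin{align*}
  2\tau(x-2)+\tau^2\leq\tau\left(2x-\tfrac{26}{9}\right)<x .
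\end{align*}
Indeed, the last inequality is equivalent to $27x^2-153x+260>0$, and this
polynomial has no real root. Hence $\Delta/N<(x-2)^2+x=x^2-3x+4$, which
contradicts \eqref{eq:Delta_large}. So $N<x^5+x^4$.
\qed

\subsection{Proof of Theorem~\ref{thm_hermitian} and
Corollary~\ref{cor_elliptic}}

For $q=2,3$, Theorem~\ref{thm_hermitian} follows from the bound $(q^3+q+2)/2$
of \cite{DeBeule2008}. Let $q\geq 4$, and let $S$ be the surface
\eqref{eq:hermitian} over an algebraic closure of $\bbF_{q^2}$. Its partial
derivatives are the $x_i^q$, so it is smooth. It has degree $d=q+1\geq 5$, and
$d-2=q-1$ is prime to $p$.

If $a,b$ is a basis of a generator of $\h(3,q^2)$, then
\begin{align*}
  \sum_i(\lambda a_i+\mu b_i)(\lambda^qa_i^q+\mu^qb_i^q)=0
\end{align*}
identically in $\lambda$ and $\mu$. So every generator defines a line on $S$.
Two generators that intersect trivially span $\bbF_{q^2}^4$, so the
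corresponding lines are disjoint over the algebraic closure as well.
Theorem~\ref{thm_hermitian} is now a case of Theorem~\ref{thm_surface}.

For the corollary we use a simple form of the induction in
\cite{DeBeule2008b}. Let $m_n$ be the maximum size of a partial ovoid of
$\q^-(2n+1,q)$. By duality, $m_2<q^{5/2}+q^2$. Let $n\geq 3$, let $O$ be a
partial ovoid of size $m_n$, and fix $a\in O$. Let $\theta$ be the number of
lines of the quadric through $a$. We count the pairs $(b,c)$ in which $b\neq a$
is a point of the quadric collinear with $a$, and $c\in O\setminus\{a\}$ is
collinear with $b$.

Each $c$ is collinear with exactly one point of each line through $a$, so there
are $(m_n-1)\theta$ pairs. On the other hand there are $q\theta$ choices for
$b$. For each of them, $O\cap b^\perp$ contains $a$ and projects injectively
onto a partial ovoid of the quadric $\q^-(2n-1,q)$ in $b^\perp/b$. Hence
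$m_n-1\leq q(m_{n-1}-1)$, and so
\begin{align*}
  m_n\leq q^{n-2}(m_2-1)+1<q^{n+1/2}+q^n .
\end{align*}
This proves Corollary~\ref{cor_elliptic}.
\qed

\begin{rem}\label{rem:small}
  For a given $q$ it is better to use Lemma~\ref{lem:main} directly. The second
  row below is the smaller of the bounds in \cite{DeBeule2008,Ihringer2018}. If
  $N$ exceeds the entry of the third row by one, then the hypothesis of
  Lemma~\ref{lem:main} holds and \eqref{eq:main} fails. So the third row is also
  an upper bound for partial spreads of $\h(3,q^2)$.
  \begin{center}
  \begin{tabular}{l|cccccc}
    $q$ & 7 & 8 & 9 & 11 & 13 & 16\\ \hline
    earlier bound & 176 & 217 & 361 & 672 & 1106 & 1297\\
    Lemma~\ref{lem:main} & 155 & 214 & 285 & 463 & 696 & 1154
  \end{tabular}
  \end{center}
\end{rem}

\section{Final Remarks}

Theorem~\ref{thm_hermitian} can be restated for rank distance codes. A set of
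$m$ Hermitian $2\times 2$ matrices over $\bbF_{q^2}$ with invertible pairwise
differences gives a partial spread of $\h(3,q^2)$ of size $m+1$
\cite{Gow2014}. Hence $m<q^{5/2}+q^2-1$. For odd $q$, it also follows that the
symmetric $3\times 3$ codes obtained from partial ovoids of $\q^-(5,q)$ in
\cite{Messia2026} have fewer than $q^{9/2}+q^4$ elements.

We have not determined the order of magnitude of the largest partial spread of
$\h(3,q^2)$. It lies between $q^2$ and $q^{5/2}$, and we expect the lower value
to be correct. Proposition~\ref{prop:upper} applies as soon as $N\geq 4d^2$. The
loss occurs in Proposition~\ref{prop:lower}, where a line is only known to
contribute one zero. One way to improve the exponent would be to classify the
vector fields on the surface \eqref{eq:hermitian} for which $P^2$ is much
smaller than $q^3$.

The assumption that $p$ does not divide $d-2$ is used only in
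Lemma~\ref{lem:line}, and we do not know whether Theorem~\ref{thm_surface} holds
without it. Our method also gives nothing for partial spreads of $\h(2n-1,q^2)$
with $n>2$ even. There the generators have codimension $n-1\geq 3$ in the
Hermitian hypersurface, whereas Bogomolov's inequality involves only the first
two Chern classes.

\end{document}
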